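# The Metastability Phenomenon for the Full Equations of a Radiating Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study localized sound pulses of arbitrary amplitude in a radiating ideal gas, with or without viscosity and heat conduction. All dissipative effects are scaled by a small parameter $\varepsilon$. We prove that the metastability of $N$-waves, known for the Burgers equation and for Hamer's scalar model, occurs for the full $3\times3$ system. After a time that is polynomial in $\varepsilon^{-1}$, every bounded entropy solution is described, for all later times, by two explicit diffusive $N$-waves and a thermal Gaussian. The lobes of the $N$-waves lose mass according to Lighthill's logarithmic law. Under an explicit condition on the initial datum, their lifetime is bounded above and below by exponentials in $\varepsilon^{-1}$. The solutions may contain shocks and need not have bounded variation.

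## 1 Introduction

In Lagrangian coordinates and in the hyperbolic scaling, the plane motion of a radiating ideal gas is governed by (see [23, 9])

$$
\begin{aligned}
v_t-u_x&=0,\\
u_t+p_x&=\varepsilon\mu\,(u_x/v)_x,\\
(e+u^2/2)_t+(pu+q)_x&=\varepsilon\,(\kappa\theta_x/v+\mu uu_x/v)_x,\\
-\varepsilon^2(q_x/v)_x+vq+\varepsilon\sigma(\theta^4)_x&=0
\end{aligned}
\qquad\text{in }\mathbb R\times(0,\infty). \tag{1.1}
$$

The unknowns are the specific volume $v$, the velocity $u$, the temperature $\theta$ and the radiative flux $q$. We have $p=\theta/v$ and $e=\theta/(\gamma-1)$ with $\gamma>1$. The constants $\mu,\kappa,\sigma\ge0$ satisfy $\kappa+\sigma>0$, and $\varepsilon\in(0,\frac12]$. The initial datum coincides with the rest state $(v,u,\theta)=(1,0,1)$ outside $[-1,1]$. Our principal case is the radiative Euler system, $\mu=\kappa=0$. For $\sigma=0$ one obtains the Navier–Stokes–Fourier system.

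For weak waves travelling in one direction, (1.1) reduces formally to Hamer's scalar model [6], and for long waves to the Burgers equation $w_t+ww_x=\varepsilon\nu w_{xx}$. Without diffusion, the two lobe masses

$$
\mathsf P[w]=-\inf_x\int_{-\infty}^xw\,dy,\qquad \mathsf Q[w]=\sup_x\int_x^\infty w\,dy
$$

are conserved, and they determine the limiting $N$-wave. With diffusion only $\mathsf Q-\mathsf P=\int w$ is conserved. The smaller lobe

$$
\mathcal M[w]=\min\{\mathsf P[w],\mathsf Q[w]\}
$$

then loses mass like $\varepsilon\nu\ln t$, so the $N$-wave survives for an exponentially long time. Lighthill [17] predicted this behaviour for sound on the basis of the Burgers equation. Kim and Tzavaras [11] and Beck and Wayne [1] analyzed it as a metastability phenomenon. Rohde and Viorel [21] recently proved it for Hamer's model, with data restricted so that no shocks form.

These results concern scalar equations. The question of this paper is whether the gas itself behaves in this way. The system (1.1) offers no $L^1$-contraction, no Oleinik estimate and no Cole–Hopf formula, and its sound waves interact with each other and with the entropy wave. Moreover, a convergence theorem with constants of size $e^{C/\varepsilon}$ would not answer the question, since it takes effect only when the $N$-wave may already have disappeared.

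We obtain the following results for entropy solutions with values in a fixed compact set of states.

* **Formation and persistence (Theorem 3.7).** For all $t\ge1$ the solution equals one fixed superposition of two diffusive $N$-waves and a Gaussian, up to an error $C\varepsilon^{-K}t^{-1/1000}$ in the natural scale-invariant norms. The exponent $K$ is an absolute number.
* **Lighthill's law (Corollary 3.9).** After a polynomial time, the smaller lobe of each sound wave has mass $\varepsilon\nu\ln^+(\tau/t)+O(\varepsilon)$. Here $\tau$ is the lifetime of that wave and $\nu$ is the classical diffusivity of sound.
* **Lifetime (Theorem 3.8, Corollary 3.9).** The number $\varepsilon\nu\ln^+\tau$ equals the initial mass of the smaller lobe, up to $O(\varepsilon|\ln\varepsilon|)$ and an error quadratic in the datum. The lower bound is explicit and covers some supersonic data.

Boundedness of the solution is a hypothesis. We do not prove that a fixed large datum generates solutions that are bounded uniformly in $\varepsilon$. Corollary 3.10 gives an unconditional statement for weak pulses with arbitrarily large Reynolds number.

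Let us place these results among earlier work on systems. Without dissipation, convergence to $N$-waves for small BV solutions is due to DiPerna [4] and Liu [18]. With dissipation, small smooth solutions converge to diffusion waves. See [19] for hyperbolic-parabolic systems and [9, 10, 7] for radiating gases. These theorems concern small Reynolds numbers, where there is no metastable stage. Cheng and Eun [2] treat the stability of Riemann solutions for the radiative Euler system. For large Navier–Stokes–Fourier data, Li and Liang [15] prove time-uniform bounds and convergence to rest. Li and Liu [16] obtain optimal decay towards weak contact waves, with constants and entrance times that depend on the whole datum. Their proof uses an interaction functional, normal forms and an exponential transformation of primitives, and all three tools reappear in Section 3.2. None of these papers gives the polynomial dependence on the Reynolds number that is needed here.

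We also use Glimm's idea of an interaction potential [5], the commutator of Constantin, E and Titi [3], and a compensating functional in the spirit of Shizuta and Kawashima [12]. The key structural fact is that two sound waves do not resonantly generate an entropy wave, which is familiar from Majda and Rosales [20]. The lower bound for the lobes uses the convexity of the pressure, as in Sideris [22]. The upper bound uses a sign condition of the kind found in the $a$-contraction theory of extremal shocks [14, 8].

**Notations.** We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R)$. The constants in $C$, $O(\cdot)$ and $\lesssim$ depend only on $\gamma,\mu,\kappa,\sigma$ and on the set $\Omega$ of Section 3.1. In Section 2 they depend only on $\nu$. With $R=1/\varepsilon$, the notation $X\lessapprox Y$ means $X\le CR^KY$ for an absolute number $K$, which may change from line to line.

Let $\mathcal K(x)=\frac12e^{-|x|}$, and let $G_\ell$ be the centred Gaussian density with standard deviation $\ell$. The norm $\|G_\ell*f\|_1$ is nonincreasing in $\ell$. If $F'=f$, splitting $f=(f-G_L*f)+G_L*f$ gives the following variant of Nash's inequality [13]:

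$$
\|f\|_2^2\lesssim L^2\|f_x\|_2^2+L^{-1}\|F\|_\infty\|G_L*f\|_1\qquad(L>0). \tag{1.2}
$$

## 2 The viscous Burgers problem

We use the integrated equation $W_t+\frac12W_x^2=\nu W_{xx}$. The substitution $\varphi=e^{-W/2\nu}$ turns it into the heat equation. Hence its solution operator $\mathcal S_t$ is a contraction in $L^\infty$. By the comparison principle, a bounded solution of the equation with an additional source $F$ satisfies

$$
\|W(t)-\mathcal S_tW(0)\|_\infty\le\int_0^t\|F\|_\infty\,dt'. \tag{2.1}
$$

The same holds for the heat equation.

Put $\xi=x/\sqrt{4\nu t}$ and $\Phi(\xi)=\pi^{-1/2}\int_{-\infty}^\xi e^{-y^2}dy$. The *diffusive $N$-wave* with mass $m\in\mathbb R$ and lifetime $\tau\ge0$ is $N^\nu_{m,\tau}=\partial_x\mathcal N^\nu_{m,\tau}$, where

$$
\mathcal N^\nu_{m,\tau}=-2\nu\ln\Big(\Phi(-\xi)+e^{-m/2\nu}\Phi(\xi)+\max\{1,e^{-m/2\nu}\}\sqrt{\tau/t}\;e^{-\xi^2}\Big). \tag{2.2}
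$$

It solves the Burgers equation, and it is a reparametrization of the family in [11]. For $t\gg\tau$ it is close to the diffusion wave $N^\nu_{m,0}$.

**Lemma 2.1 (Properties of diffusive $N$-waves).**

(i) $\nu\ln^+(\tau/t)\le\mathcal M[N^\nu_{m,\tau}(t)]\le2\nu\ln(1+\sqrt{\tau/t})$.

(ii) There is a number $c_m>0$, depending only on $m/\nu$, such that
$$
\|(\mathcal N^\nu_{m,\tau}-\mathcal N^\nu_{m,\tau'})(t)\|_\infty=2\nu\Big|\ln\frac{\sqrt t+c_m\sqrt\tau}{\sqrt t+c_m\sqrt{\tau'}}\Big|.
$$

(iii) Let $M\ge1$, $|m|\le M$, $\tau\le e^M$ and $t\ge1$. Then $\|\mathcal N^\nu_{m,\tau}(t)\|_\infty\lesssim M$, and for $k=0,1$ and $1\le r\le\infty$,
$$
\|\partial_x^kN^\nu_{m,\tau}(t)\|_r\lesssim M^2\,t^{-\frac{k+1}2+\frac1{2r}}.
$$

*Proof.* Let $\varphi$ be the argument of the logarithm in (2.2), and let $\bar\varphi=\max\{1,e^{-m/2\nu}\}$. Then $\mathcal M=2\nu\ln(\sup\varphi/\bar\varphi)$, which gives (i).

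For (ii), put $\Gamma(\xi)=\bar\varphi e^{-\xi^2}/(\Phi(-\xi)+e^{-m/2\nu}\Phi(\xi))$. The modulus of $\ln\frac{\sqrt t+\Gamma\sqrt\tau}{\sqrt t+\Gamma\sqrt{\tau'}}$ increases with $\Gamma$, so we may take $c_m=\sup\Gamma$.

For (iii), note that $e^{-CM}\le\varphi\le e^{CM}$ and $e^{-\xi^2}\lesssim(1+|\xi|)\Phi(\pm\xi)$. Treating the three positive terms of $\varphi$ separately, we obtain
$$
|\partial_\xi^k\varphi|\lesssim(1+|\xi|)^k\min\{1,e^{CM-\xi^2}\}\,\varphi\qquad(k=1,2).
$$
The bounds follow by integration in $\xi$. ∎

The next lemma shows that these waves attract at a rate that is only polynomial in the size of the datum.

**Lemma 2.2 (Attraction).** Let $M,L\ge2$ and $|W_0|\le M$. Assume that $W_0=0$ for $x<-L$ and $W_0=m$ for $x>L$. Then there is $\tau>0$ with $\ln\tau\le C(M+\ln L)$ such that
$$
\|\mathcal S_tW_0-\mathcal N^\nu_{m,\tau}(t)\|_\infty\lesssim L\,(M+\ln t)^{1/2}\,t^{-1/2}\qquad(t\ge L^2).
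$$
The solution of the heat equation with datum $W_0$ differs from $m\Phi(\xi)$ by $O(MLt^{-1/2})$.

*Proof.* The last claim follows from the $L^1$–$L^\infty$ bound for the heat kernel $H_t$. For the first claim put $\varphi_0=e^{-W_0/2\nu}$ and $y^*=\operatorname{sgn}(y)(|y|-L)_+$. We compare
$$
\varphi=\int H_t(x-y)\varphi_0(y)\,dy,\qquad\tilde\varphi=\int H_t(x-y^*)\varphi_0(y)\,dy.
$$
We have $-2\nu\ln\tilde\varphi=\mathcal N^\nu_{m,\tau}$, where $\bar\varphi\sqrt{4\pi\nu\tau}=\int_{-L}^L\varphi_0$. Both $\varphi$ and $\tilde\varphi$ are at least $e^{-M/2\nu}$.

Let $A=C(M+\ln t)^{1/2}$ with $C$ large. The region $|x-y|\ge A\sqrt t$ contributes at most $t^{-1}e^{-M/2\nu}$ to either integral. On its complement the ratio of the two kernels is $\exp O(AL/\sqrt t)$. Hence $|\ln(\varphi/\tilde\varphi)|\lesssim AL/\sqrt t$. ∎

## 3 The radiating gas system

### 3.1 Preliminaries on the radiating gas system

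Put
$$
c=\sqrt\gamma,\qquad g=\frac{\gamma+1}4,\qquad\chi=\frac{g(\gamma-1)}c=\frac{\gamma^2-1}{4\sqrt\gamma}.
$$
We describe the state by $U=(U_1,U_2,U_3)$, where
$$
\begin{gathered}
U_2=\frac{\theta-1}{\gamma-1}+\frac{u^2}2+v-1,\qquad\hat p=(\gamma-1)U_2-\gamma(v-1),\\
U_1=g(u-\hat p/c),\qquad U_3=g(u+\hat p/c).
\end{gathered}
$$
This is an affine change of the conserved variables, and $U=0$ is the rest state. The inviscid flux $f(U)$ is given by
$$
f_2=(p-1)u,\qquad f_1=g(p-1-cu)-\chi f_2,\qquad f_3=g(p-1+cu)+\chi f_2. \tag{3.1}
$$
Since $p-1-\hat p=(1-v)(p-1)-\frac{\gamma-1}2u^2$, Taylor expansion yields
$$
f_i(U)=\lambda_iU_i+\sum_jb_{ij}U_j^2+X_i(U)+O(|U|^3),\qquad(\lambda_1,\lambda_2,\lambda_3)=(-c,0,c). \tag{3.2}
$$
Here $X_i$ is a linear combination of the products $U_jU_k$ with $j\ne k$, and
$$
b_{11}=b_{33}=\tfrac12,\qquad f_2=\frac c{4g^2}(U_3^2-U_1^2)+O(|U|^3). \tag{3.3}
$$
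In particular $b_{22}=0$ and $X_2=0$.

Let $s=\ln v+(\gamma-1)^{-1}\ln\theta$. The relative entropy $\eta=U_2-s$ has a positive definite Hessian, its entropy flux is $f_2$, and
$$
\eta(U)=\frac{U_1^2+U_3^2}{4g^2}+\frac{\gamma-1}{2\gamma}U_2^2+O(|U|^3). \tag{3.4}
$$
The effective diffusivities of the three fields are
$$
\nu_1=\nu_3=\nu:=\frac12\Big(\mu+\frac{(\gamma-1)^2}\gamma(\kappa+4\sigma)\Big),\qquad\nu_2=\frac{\gamma-1}\gamma(\kappa+4\sigma). \tag{3.5}
$$

Fix a compact convex set $\Omega$ of states with $v,\theta>0$ that contains $0$ in its interior. Its size is arbitrary. An *entropy solution* is a distributional solution of the initial value problem for (1.1) such that $U$ takes values in $\Omega$, $q$ is bounded, $\mu u_x,\kappa\theta_x\in L^2_{\rm loc}(\mathbb R\times[0,\infty))$, and
$$
s_t+\frac{q_x}\theta-\varepsilon\kappa\Big(\frac{\theta_x}{v\theta}\Big)_x\ge\varepsilon\frac{\mu u_x^2}{v\theta}+\varepsilon\frac{\kappa\theta_x^2}{v\theta^2} \tag{3.6}
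$$
holds in distributions, with the initial datum included. We take $U$ weakly-$*$ continuous in time and put
$$
m_i=\int U_i(x,0)\,dx,\qquad E_0=\int\eta(U(x,0))\,dx.
$$

**Units.** Theorems 3.7 and 3.8 and their corollaries are stated in the original variables. Lemmas 3.1–3.5, Theorem 3.6, the proofs of Theorems 3.7 and 3.8, and the Appendix use the variables $(x/\varepsilon,t/\varepsilon)$. In these variables (1.1) holds with $\varepsilon=1$, the datum is supported in $[-R,R]$, and $|m_i|+E_0\lesssim R$.

The dissipative mechanisms enter our analysis only through the following lemma.

**Lemma 3.1 (The averaged system).** Let $U$ be an entropy solution and let $w=\mathcal K*U$. There are a function $d(x,t)\ge0$ and a nonincreasing function $E(t)\le E_0$ with the following properties, where $D(t)=\|d(t)\|_2^2$.

(i) We have $\int\eta(U(t))\,dx\le E(t)$, with equality for almost every $t$. Moreover,
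$$
\|w\|_{H^1}^2\lesssim E,\qquad\int_t^\infty D\,dt'\lesssim E(t),
$$
and for almost every $t$ we have $E\lesssim\|w\|_2^2+D$ and $\|d\|_\infty^2\le D$.

(ii) There is a constant matrix $B$ with $B_{ii}=\nu_i$ such that
$$
w_t+(f(w)+r)_x=(Bw+h)_{xx}, \tag{3.7}
$$
where $|w_x|+|h|+|h_x|+|r|\lesssim d$ and $|r|\lesssim|w|d+d^2$.

(iii) The function $\bar\eta=\mathcal K*\eta(U)\ge0$ equals $\eta(w)+O(\min\{d,d^2\})$. With its initial value included, it satisfies
$$
\bar\eta_t+\big(f_2(w)+O(|w|d+d^2)\big)_x\le0.
$$

(iv) $U(t)$ is integrable, with masses $m_i$. There is $C_*\lesssim1$ such that for $T\ge R$,
$$
\int_{|x|>C_*T}(|U|+|w|)(x,T)\,dx\lesssim\frac1T,\qquad\int_T^{2T}\|d\|_1\,dt\lesssim TE(T)^{1/2}+1.
$$

*Proof.* See the Appendix. ∎

We denote the primitives by $W_i=\int_{-\infty}^xU_i\,dy$ and $Z_i=\int_{-\infty}^xw_i\,dy$.

### 3.2 Decay on polynomial time scales

We first show that each family carries an approximate entropy, and that different families interact little. Let $P=\sum_{j<k}|w_jw_k|$.

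**Lemma 3.2 (Interaction estimate).** For $i=1,2,3$ we have
$$
(w_i^2)_t+(\lambda_iw_i^2+\phi_i)_x=S_i,\qquad|\phi_i|\lesssim|w_i|(|w|^2+d). \tag{3.8}
$$
With $\beta(t)=\|w\|_\infty^4+D+\|S\|_1$,
$$
\int_t^\infty\beta\,dt'\lessapprox E(t),\qquad\int_t^\infty\|P\|_2^2\,dt'\lessapprox E(t)^2. \tag{3.9}
$$

*Proof.* By (3.2) and (3.7),
$$
\partial_tw_i+\lambda_i\partial_xw_i+\partial_x\Big(\sum_jb_{ij}w_j^2+y_i\Big)=0,\qquad|y_i|\lesssim P+|w|^3+d. \tag{3.10}
$$
Multiplication by $2w_i$ gives (3.8) with
$$
\phi_i=\tfrac43b_{ii}w_i^3+2w_iy_i,\qquad S_i=2y_i\partial_xw_i-4\sum_{j\ne i}b_{ij}w_iw_j\partial_xw_j.
$$
Thus $|S|\lesssim(P+|w|^3+d)d$.

Fix a finite time interval starting at $t$. Write $E=E(t)$, and let $\Pi$ be the space-time $L^2$-norm of $P$ on this interval. Since $\|w\|_\infty^4\lesssim ED$, we have $\iint|w|^6\lesssim E^3$. Also $\iint|w|^2d^2\lesssim E^2$, and
$$
\iint|S|\lesssim\Pi E^{1/2}+E^2+E.
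$$
For $j<i$, equation (3.8) implies
$$
\frac d{dt}\iint_{x<y}w_j^2(x)w_i^2(y)\,dx\,dy=\int\big((\lambda_i-\lambda_j)w_i^2w_j^2+\phi_iw_j^2-\phi_jw_i^2\big)dx+O(E\|S\|_1).
$$
The terms containing $\phi$ are $O(P(|w|^3+|w|d))$. Integrating in time and summing over $j<i$, we obtain
$$
\Pi^2\lesssim E^2+E^3+\Pi(E+E^{3/2}).
$$
Hence $\Pi^2\lesssim E^2+E^3$. Since $E\lesssim R$, this proves (3.9). ∎

The following lemma replaces the maximum principle.

**Lemma 3.3 (A maximum principle with logarithmic loss).** Let $Y$ be bounded on $\mathbb R\times[0,T]$ with $|Y_x|\lesssim1$, and let $Y_t,F,H,H_x\in L^1(0,T;L^\infty)$. Assume that for constants $k,c_0>0$ and $\lambda\in\mathbb R$,
$$
Y_t+\lambda Y_x\le F+H_x,\qquad F-kY_xH\le-c_0H^2+\beta_0(t).
$$
Then
$$
\sup Y(\cdot,T)\le\sup Y(\cdot,0)+\int_0^T\beta_0\,dt+C_{k,c_0}\ln(2+T).
$$

*Proof.* Fix $x_0$. Put $\omega=\exp(-|x-x_0-\lambda(t-T)|/(1+T))$ and $I(t)=\int e^{kY}\omega\,dx$. Integration by parts gives
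$$
I'\le k\int e^{kY}\omega\Big(F-kY_xH+\frac{|H|}{1+T}\Big)dx\le k\Big(\beta_0+\frac1{4c_0(1+T)^2}\Big)I.
$$
We have $I(0)\le2(1+T)e^{k\sup Y(\cdot,0)}$. The Lipschitz bound gives $I(T)\ge C_k^{-1}e^{kY(x_0,T)}$. Taking logarithms proves the claim. ∎

**Lemma 3.4 (Bound for the primitives).** For all $t\ge0$ we have $\|Z(t)\|_\infty\lessapprox\ln(2+t)$.

*Proof.* Fix $i$, write $w_\perp=(w_j)_{j\ne i}$, and put
$$
\Psi=\sum_{j\ne i}\frac1{\lambda_j-\lambda_i}\int_{-\infty}^xw_j^2\,dy.
$$
By (3.8) and Young's inequality,
$$
\Psi_t+\lambda_i\Psi_x\le-\tfrac12|w_\perp|^2+C\beta.
$$
For $A\ge1$ set $Y=\pm Z_i+A\Psi$ and $H=\pm(Bw+h)_i$. Then $Y_t+\lambda_iY_x\le F+H_x$ with
$$
F=C|w|^2-\tfrac A2|w_\perp|^2+CA\beta.
$$
Since $Y_x=\pm w_i+O(A|w_\perp|^2)$ and $H=\pm\nu_iw_i+O(|w_\perp|+d)$, we have
$$
-kY_xH\le-\tfrac12k\nu_iw_i^2+Ck(|w_\perp|^2+d^2)+CkA|w_\perp|(|w|^2+d).
$$
The last term is at most $|w_\perp|^2+C_{k,A}\beta$. Choosing first $k$ and then $A$ large, we obtain
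$$
F-kY_xH\le-|w|^2+C\beta\le-c_0H^2+C\beta.
$$
Now apply Lemma 3.3, using (3.9) and $\|Z(0)\|_\infty+\|\Psi\|_\infty\lesssim R$. ∎

Next we remove from the $i$-th equation the squares of the other fields and the cross-diffusion. Put $\mathcal L_i=\partial_t+\lambda_i\partial_x-\nu_i\partial_x^2$ and
$$
z_i=w_i-\sum_{j\ne i}\frac{b_{ij}w_j^2-B_{ij}\partial_xw_j}{\lambda_j-\lambda_i}.
$$

**Lemma 3.5 (Normal form).** Let $T\ge R$, $T^{5/12}\le\ell\le T^{1/2}$ and $\zeta=G_\ell*z$. Define
$$
\mathcal R_i=\mathcal L_i\zeta_i+\partial_xG_\ell*\big(b_{ii}w_i^2+X_i(w)\big),\qquad\mathcal R_{jk}=\partial_x\big(G_\ell*(w_jw_k)-\zeta_j\zeta_k\big).
$$
Then, for all $i,j,k$,
$$
\sup_{[T,2T]}\|\zeta-G_\ell*w\|_1+\int_T^{2T}\big(\|\mathcal R_i\|_1+\|\mathcal R_{jk}\|_1\big)dt\lessapprox\ell E(T)+T^{-1/12}. \tag{3.11}
$$

*Proof.* Write $E=E(T)$. From (3.8) and (3.10),
$$
\begin{aligned}
(\partial_t+\lambda_i\partial_x)w_j^2&=(\lambda_i-\lambda_j)\partial_x(w_j^2)-\partial_x\phi_j+S_j,\\
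(\partial_t+\lambda_i\partial_x)\partial_xw_j&=(\lambda_i-\lambda_j)\partial_x^2w_j+\partial_x^2O(|w|^2+d).
\end{aligned}
$$
Combining these with (3.7) and $|z-w|\lesssim|w|^2+d$, we find
$$
\mathcal L_iz_i+\partial_x\big(b_{ii}w_i^2+X_i(w)\big)=O(|S|)+\partial_xO(|w|^3+|w|d+d^2)+\partial_x^2O(|w|^2+d).
$$
After convolution we put the derivatives on $G_\ell$. This gives
$$
\|\mathcal R_i\|_1\lesssim\beta+\ell^{-1}\big(E\|w\|_\infty+(ED)^{1/2}\big)+\ell^{-2}(E+\|d\|_1).
$$

The commutator $G_\ell*(w_jw_k)-(G_\ell*w_j)(G_\ell*w_k)$ equals
$$
\frac12\iint G_\ell(x-y)G_\ell(x-y')\,(w_j(y)-w_j(y'))(w_k(y)-w_k(y'))\,dy\,dy'.
$$
Its $x$-derivative therefore has $L^1$-norm $O(\ell D)$. We also have $\|z\|_2\lesssim E^{1/2}$ and $\|z-w\|_2\lesssim E^{1/2}\|w\|_\infty+D^{1/2}$. Hence
$$
\|\mathcal R_{jk}\|_1\lesssim\ell D+\ell^{-1}\big(E\|w\|_\infty+(ED)^{1/2}\big).
$$

Now $\int_T^{2T}\|w\|_\infty\,dt\lesssim T^{3/4}E^{1/2}$. By (3.9) and Lemma 3.1(iv), the time integral in (3.11) is
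$$
\lessapprox\ell E+\ell^{-1}T^{3/4}E+\ell^{-2}(TE+TE^{1/2}+1).
$$
Likewise,
$$
\|\zeta-G_\ell*w\|_1\lesssim E+\ell^{-1}\|w\|_1\lesssim E+\ell^{-1}\big((TE)^{1/2}+1\big).
$$
The claim follows from $\ell\ge T^{5/12}$ and $T^{1/6}E^{1/2}\le T^{5/12}E+T^{-1/12}$. ∎

We can now prove the central decay estimate. We treat the entropy wave first, which is possible because $X_2=0$. Its decay then controls the resonant coupling of the two sound waves.

**Theorem 3.6 (Decay with polynomial constants).** Let $\delta=1/500$. Then
$$
E(t)\lessapprox t^{-1/2+\delta}\qquad(t\ge R). \tag{3.12}
$$
Moreover, for $\frac5{12}\le a\le\frac12-\delta$,
$$
\|G_{t^a}*w(t)\|_1\lessapprox t^{1/2-a+\delta}\qquad(t\ge R). \tag{3.13}
$$

*Proof.* Let $T$ and $T'$ run through the numbers $2^kR$, $k\ge0$. For $a\in[\frac5{12},\frac12]$ put
$$
\Lambda_i^a(T)=\sup_{[T,2T]}\|G_{T^a}*w_i\|_1,\qquad\mathcal A_i(T)=\frac1T\int_T^{2T}\|w_i\|_2^2\,dt.
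$$
We also set $\Lambda_i^a(R/2)=\|w_i(R)\|_1$, which is $O(R)$.

**Step 1:** (Two inequalities)
Apply Lemma 3.5 with $\ell=T^a$. In every product that contains $w_i$, replace $G_\ell*(w_iw_j)$ by $\zeta_i\zeta_j$. These terms then have the form $\partial_x(V\zeta_i)$, and such a transport term does not increase $\|\zeta_i\|_1$.

For $i=2$ no product remains. For $i=1,3$ only a multiple of $\partial_xG_\ell*(w_2w_{4-i})$ remains, and its $L^1$-norm is $O(\ell^{-1}\|w_2\|_2E^{1/2})$. Therefore
$$
\Lambda_i^a(T)-\Lambda_i^a(T/2)\lessapprox T^aE(T)+T^{-1/12}+\mathbf 1_{i\ne2}\,T^{1-a}\big(E(T)\mathcal A_2(T)\big)^{1/2}. \tag{3.14}
$$
On the other hand, (1.2) and Lemma 3.4 give
$$
\mathcal A_i(T)\lessapprox L^2T^{-1}E(T)+L^{-1}\Lambda_i^a(T)\ln T\qquad(L\ge T^a). \tag{3.15}
$$
Let
$$
\mathcal X=\mathcal X(T)=\max\Big\{1,\ \max_{T'\le T}(T')^{1/2-\delta}E(T')\Big\}.
$$

**Step 2:** (The entropy wave)
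Take $i=2$ and $a=5/12$. The right-hand side of (3.14) is summable over the dyadic times, so $\Lambda_2^a(T)\lessapprox\mathcal X$. With $L=T^{1/2-\delta/3}$, inequality (3.15) yields
$$
\mathcal A_2(T)\lessapprox\mathcal X\,T^{-1/2+\delta/3}\ln T.
$$

**Step 3:** (The sound waves)
Take $i=1,3$ and $a=\frac12-\frac\delta6$. Inserting Step 2 into (3.14) and summing gives
$$
\Lambda_i^a(T)\lessapprox\mathcal X\,T^{5\delta/6}\ln T.
$$
With $L=T^{1/2-\delta/18}$, inequality (3.15) yields
$$
\mathcal A_i(T)\lessapprox\mathcal X\,T^{-1/2+8\delta/9}\ln^2T.
$$

**Step 4:** (Conclusion)
By monotonicity and Lemma 3.1(i), $E(2T)\lesssim\sum_i\mathcal A_i(T)+E(T)/T$. Consequently
$$
(2T)^{1/2-\delta}E(2T)\le CR^KT^{-\delta/10}\mathcal X(T).
$$
Hence $\mathcal X(2T)=\mathcal X(T)$ as soon as $T\ge(CR^K)^{10/\delta}$. Before that time, the trivial bound $E\lesssim R$ gives $\mathcal X\lessapprox1$. This proves (3.12). Inserting (3.12) and $\mathcal A_2\lesssim E$ into (3.14) and summing gives (3.13). ∎

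### 3.3 Dynamics after $t=\mathcal O(\varepsilon^{-K})$

**Theorem 3.7 (Distance to the diffusive $N$-waves).** There are an absolute number $K$ and a constant $C=C(\gamma,\mu,\kappa,\sigma,\Omega)$ with the following property. For every $\varepsilon\in(0,\frac12]$ and every entropy solution $U$ of (1.1), there are $\tau_1,\tau_3>0$ such that
$$
\mathbf N(x,t)=\Big(N^{\varepsilon\nu}_{m_1,\tau_1}(x+ct,t),\ \ \frac{m_2\,e^{-x^2/4\varepsilon\nu_2t}}{\sqrt{4\pi\varepsilon\nu_2t}},\ \ N^{\varepsilon\nu}_{m_3,\tau_3}(x-ct,t)\Big)
$$
satisfies, for all $t\ge1$,
$$
\sup_x\Big|\int_{-\infty}^x(U-\mathbf N)(y,t)\,dy\Big|\le C\varepsilon^{-K}t^{-1/75}, \tag{3.16}
$$
$$
t^{1/4}\,\|(U-\mathbf N)(t)\|_2\le C\varepsilon^{-K}t^{-1/1000}. \tag{3.17}
$$

The waves have width of order $\sqrt t$. By (3.17), the $L^1$-distance on any set of measure $t^{1/2+1/1000}$ is at most $C\varepsilon^{-K}t^{-1/2000}$. In particular, for each $k$ all these errors are $O(\varepsilon^k)$ from a polynomial time onwards.

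*Proof.* We have $N^\nu_{m,\tau}(x/\varepsilon,t/\varepsilon)=N^{\varepsilon\nu}_{\varepsilon m,\varepsilon\tau}(x,t)$. So it suffices to prove both estimates in the rescaled variables, for $t\ge R$ and with the symbol $\lessapprox$. Let $\mathcal S^i_t$ be the solution operator of $\mathcal L_iW+b_{ii}W_x^2=0$.

**Step 1:** (Decoupling)
Let $T\ge R$ and $\ell=T^{5/12}$, and put $\mathcal Z=\int_{-\infty}^x\zeta_i\,dy$. By Lemma 3.5,
$$
\mathcal L_i\mathcal Z+b_{ii}\mathcal Z_x^2=-G_\ell*X_i(w)+\int_{-\infty}^x(\mathcal R_i-b_{ii}\mathcal R_{ii})\,dy.
$$
We have $\|G_\ell*X_i(w)\|_\infty\lesssim\ell^{-1/2}\|P\|_2$. By (3.9), (3.11) and (3.12), the norm of the right-hand side in $L^1(T,2T;L^\infty)$ is
$$
\lessapprox\ell^{-1/2}T^{1/2}E(T)+\ell E(T)+T^{-1/12}\lessapprox T^{-1/12+\delta}.
$$
The function $W_i$ is $\frac12$-Hölder continuous with constant $\|U\|_2$. Hence, on $[T,2T]$,
$$
\|\mathcal Z-W_i\|_\infty\lesssim\|\zeta-G_\ell*w\|_1+(\ell E(T))^{1/2}\lessapprox T^{-1/25}.
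$$
Now (2.1) gives
$$
\|W_i(t)-\mathcal S^i_{t-T}W_i(T)\|_\infty\lessapprox T^{-1/25} \tag{3.18}
$$
for $t\in[T,2T]$. Summing over $T,2T,4T,\dots$ and using the contraction property extends (3.18) to all $t\ge T$.

**Step 2:** (Identification of the profiles)
By Lemma 3.1(iv), after a change of size $O(1/T)$ the function $W_i(\cdot+\lambda_iT,T)$ satisfies the assumptions of Lemma 2.2. Here $L=CT$, and $M\lessapprox\ln T$ by Lemma 3.4. By Lemma 2.1(iii) and the Burgers equation, replacing the time $t-T$ by $t$ in the resulting profile costs $\lessapprox(\ln T)^4T/t$.

For $t\ge CT^3$ all errors are thus $\lessapprox T^{-1/25}$. For $i=2$ this proves (3.16) when $t\ge CR^3$. For $i=1,3$ it shows that for every $t_*\ge CR^3$ there is $\tau(t_*)$, with $\ln\tau(t_*)\lessapprox\ln t_*$, such that
$$
\|W_i(\cdot+\lambda_it,t)-\mathcal N^\nu_{m_i,\tau(t_*)}(t)\|_\infty\le\rho(t_*):=CR^Kt_*^{-1/75}\qquad(t\ge t_*). \tag{3.19}
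$$

**Step 3:** (A single lifetime)
Choose $t_0\ge CR^3$ with $t_0\lessapprox1$, so large that $\rho(t_0)/\nu$ is below a small absolute constant. Put
$$
t_k=4^kt_0,\qquad s_k=\sqrt{t_k},\qquad\rho_k=\rho(t_k),\qquad a_k=c_{m_i}\sqrt{\tau(t_k)}.
$$
By (3.19) and Lemma 2.1(ii),
$$
\Big|\ln\frac{s_k+a_j}{s_k+a_k}\Big|\le\frac{\rho_j}\nu\qquad(j\le k). \tag{3.20}
$$
Taking $j=0$ shows that $a_k\le s_k$ for large $k$. Let $n$ be the first index with this property.

For $k<n$, inequality (3.20) gives $|a_{k+1}-a_k|\lesssim\rho_ka_k$. Hence $|\ln(a_n/a_k)|\lesssim\rho_k$.

For $k\ge n$, it gives first $a_k\le3s_k$ and then $|a_{k+1}-a_k|\lesssim\rho_ks_k$. Since $\rho_ks_k$ increases geometrically, $|a_k-a_n|\lesssim\rho_ks_k$.

In both cases, Lemma 2.1(ii) shows that the primitives with lifetimes $\tau(t_k)$ and $\tau_i:=\tau(t_n)$ differ by $O(\rho_k)$ for $t\ge t_k$. This proves (3.16) for $t\ge t_0$.

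We also have $\tau_i\lesssim\tau(t_0)$. Thus Lemma 2.1(iii) applies to $\mathbf N$ with $M\lessapprox1$. In particular, (3.16) and (3.17) hold trivially on any range $R\le t\lessapprox1$.

**Step 4:** (Strong convergence)
We may assume that $t$ is so large that $t^{1-\delta}\le t/2$, $t\ge2R$, and $\mathbf N$ takes values in $\Omega$ from time $t/2$ on. By Lemma 3.1(i) and (3.12), there is $t'\in[t-t^{1-\delta},t]$ with
$$
E(t')=\int\eta(U(t'))\,dx,\qquad D(t')\lessapprox t^{-3/2+2\delta}.
$$
Apply (1.2) to $(w-\mathbf N)(t')$ with $L=t^{1/2-3\delta/2}$. We use (3.13), (3.16), the bound $\|Z-W\|_\infty\lesssim E^{1/2}$, and the bound $\|U-w\|_2^2\le D$ from (A.5). This gives
$$
\|(U-\mathbf N)(t')\|_2^2\lessapprox L^2t^{-3/2+2\delta}+L^{-1}t^{-1/75}t^{5\delta/2}\lesssim t^{-1/2-\delta}.
$$

To pass from $t'$ to $t$, consider
$$
\mathcal H=\int\eta(U)\,dx-\int\eta(\mathbf N)\,dx-\int\eta'(\mathbf N)\cdot(U-\mathbf N)\,dx,
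$$
which is comparable to $\|U-\mathbf N\|_2^2$. Its first term is not larger at $t$ than at $t'$.

By (3.4), its second term is a linear combination of the $\|\mathbf N_i\|_2^2$, up to an error $\lessapprox t^{-1}$. Since
$$
\Big|\frac d{dt}\|\mathbf N_i\|_2^2\Big|=2\nu_i\|\partial_x\mathbf N_i\|_2^2\lessapprox t^{-3/2},
$$
this term changes by $\lessapprox t^{-1/2-\delta}$.

By an integration by parts and (3.16), the modulus of the third term is $\lessapprox t^{-1/2-1/75}$ at both times. Hence $\mathcal H(t)\lessapprox t^{-1/2-\delta}$, which is (3.17). ∎

### 3.4 The lifetime of the $N$-waves

Theorem 3.7 does not yet exclude that the lobes are destroyed, or greatly enlarged, during the initial large-amplitude stage. The next result controls this stage with constants that are uniform in $\varepsilon$. For $i=1,3$ put $\mathcal M_i(t)=\mathcal M[U_i(\cdot,t)]$.

**Theorem 3.8 (Two-sided bounds for the lobes).** Let $U$ be an entropy solution of (1.1), and let $\alpha>0$. For $i=1,3$ and all $t\ge0$,
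$$
-(\chi+\alpha)E_0-C_\alpha\,\varepsilon\ln(2+t/\varepsilon)\ \le\ \mathcal M_i(t)-\mathcal M_i(0)\ \le\ CE_0+C\varepsilon\ln(2+t/\varepsilon).
$$

*Proof.* The symmetry $(x,u)\mapsto(-x,-u)$ reduces the proof to $i=3$. Since $m_3$ is conserved, it suffices to estimate $\mathsf Q(t)=\mathsf Q[U_3(t)]$. In the rescaled variables this differs from $\mathsf Q[w_3(t)]$ by $O(1)$. For $A\in\mathbb R$ define
$$
\eta_A(U)=U_3+A\eta(U),\qquad F_A=f_3+Af_2-c\,\eta_A.
$$
We also put $H_0=(Bw+h)_3$ and $w_\perp=(w_1,w_2)$.

**Step 1:** (Lower bound)
From (3.1) and $(\gamma-1)s=\ln p+\gamma\ln v$ one obtains the exact identity
$$
F_{-\chi}=g\big[(p-1-\ln p)+\gamma(v-1-\ln v)\big].
$$
Moreover, $c\eta-f_2\ge\frac c4u^2-\frac1c(p-1)^2$. We may assume that $\alpha$ is small, and then $F_{-\chi-\alpha}\ge2c_\alpha|U|^2$ on $\Omega$ for some $c_\alpha>0$.

Let $Y=\int_x^\infty(w_3-(\chi+\alpha)\bar\eta)\,dy$. By Lemma 3.1(ii) and (iii),
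$$
Y_t+cY_x\ge c_\alpha|w|^2-C_\alpha d^2-\partial_xH_0,\qquad|Y_x|+|H_0|\lesssim|w|+d.
$$
Test with the Gaussian density $\omega$ of mean $x_0+ct$ and variance $L^2+2t$, where $L\ge1$. Since $\omega_t+c\omega_x=\omega_{xx}$,
$$
\frac d{dt}\int Y\omega\,dx\ge\int\big((c_\alpha|w|^2-C_\alpha d^2)\omega+(H_0-Y_x)\omega_x\big)dx\ge-C_\alpha\Big(\frac DL+\frac1{L^2+2t}\Big).
$$
Choose $L=L(\alpha)$ so that $C_\alpha L^{-1}\int_0^\infty D\,dt\le\alpha E_0$. We have $Y(\cdot,t)\le\mathsf Q(t)$, and initially $\int Y\omega\,dx\ge Y(x_0,0)-CL$. Taking the supremum over $x_0$ gives
$$
\mathsf Q(t)\ge\mathsf Q(0)-(\chi+2\alpha)E_0-C_\alpha\ln(2+t).
$$
This holds for almost every $t$, and by continuity for every $t$. Since $\alpha$ is arbitrary, the lower bound follows.

**Step 2:** (A sign condition)
We claim that for all sufficiently large $A$,
$$
F_A(w)<0\quad\text{if }w\in\Omega\setminus\{0\}\text{ and }\eta_A(w)=0. \tag{3.21}
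$$
The entropy identity $(f_2-c\eta)'=\eta'(f'-c)$ and (3.2)–(3.4) give
$$
f_2-c\eta=-\frac c{2g^2}w_1^2-\frac{c(\gamma-1)}{2\gamma}w_2^2+\frac{w_3^3}{6g^2}+O(|w_\perp||w|^2+|w|^4). \tag{3.22}
$$
If $A\eta(w)=-w_3$, then $A|w|\lesssim1$. By (3.4) we then have
$$
\frac A{4g^2}w_3^3=-w_3^2+O(|w_\perp|^2+|w|^3).
$$
Therefore
$$
F_A(w)\le\big(\tfrac12-\tfrac23\big)w_3^2-c_1A|w_\perp|^2+C(|w_\perp||w|+|w|^3),
$$
with $c_1>0$ and $C$ independent of $A$. Since $|w|\lesssim1/A$, this proves (3.21).

**Step 3:** (Upper bound)
Let $k=1/\nu$. For $A'\ge0$ put
$$
\Gamma(w)=F_A(w)-k\,\eta_A(w)(Bw)_3-kA'|w|^2\eta_A(w)^2.
$$
By (3.22), the quadratic part of $\Gamma$ at $0$ is at most
$$
-\tfrac12w_3^2-c_1A|w_\perp|^2+C|w_\perp||w|.
$$
Fix $A$ so large that this expression is negative definite and (3.21) holds. Then $\Gamma\le-c_2|w|^2$ for some $c_2>0$, in a neighbourhood of $0$ that does not depend on $A'$. On the rest of $\Omega$, condition (3.21) and compactness make $\Gamma$ strictly negative once $A'$ is large. After decreasing $c_2$, we have $\Gamma\le-c_2|w|^2$ on all of $\Omega$.

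Multiplying (3.7) by $\eta'(w)$ gives
$$
\eta(w)_t+\big(f_2(w)+O(|w|d)\big)_x=O(d^2).
$$
Put $Y=\int_x^\infty\eta_A(w)\,dy$ and $H=-H_0-A'|w|^2\eta_A(w)$. The $x$-derivative of the last term is $O(|w|d)$. Hence $Y_t+cY_x=F+H_x$ with $F=F_A(w)+O(|w|d+D)$, and
$$
F-kY_xH=\Gamma(w)+O(|w|d+D)\le-c_0H^2+CD.
$$
Lemma 3.3 now gives $\mathsf Q(t)\le\mathsf Q(0)+CE_0+C\ln(2+t)$. Returning to the original variables completes the proof. ∎

**Corollary 3.9 (Metastability and Lighthill's law).** Let $U$, $K$ and $\tau_i$ be as in Theorem 3.7, let $i\in\{1,3\}$, and put $t_\varepsilon=\varepsilon^{-75(K+1)}$.

(i) For all $t\ge t_\varepsilon$,
$$
\mathcal M_i(t)=\varepsilon\nu\ln^+(\tau_i/t)+O(\varepsilon).
$$

(ii) For every $\alpha>0$,
$$
\mathcal M_i(0)-(\chi+\alpha)E_0-C_\alpha\varepsilon|\ln\varepsilon|\ \le\ \varepsilon\nu\ln^+\tau_i\ \le\ \mathcal M_i(0)+CE_0+C\varepsilon|\ln\varepsilon|.
$$
In particular, suppose that the datum is independent of $\varepsilon$ and satisfies
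$$
\mathcal M_i(0)>\frac{\gamma^2-1}{4\sqrt\gamma}\,E_0. \tag{3.23}
$$
Then there are $C_1,C_2>0$ such that $e^{C_1/\varepsilon}\le\tau_i\le e^{C_2/\varepsilon}$ for all small $\varepsilon$.

(iii) For all $t\ge0$,
$$
\mathcal M_i(t)=\big(\mathcal M_i(0)-\varepsilon\nu\ln(1+t)\big)_++O(E_0+\varepsilon|\ln\varepsilon|).
$$

*Proof.* Part (i) follows from (3.16) and Lemma 2.1(i). Part (ii) follows from (i) and Theorem 3.8 at $t=t_\varepsilon$. For (iii), use Theorem 3.8 when $t\le t_\varepsilon$, and use (i) and (ii) when $t\ge t_\varepsilon$. ∎

Condition (3.23) does not involve $\Omega$. As an example, take $v=\theta=1$ and $u=a\operatorname{sgn}x$ on $[-1,1]$ at time $0$. For $0<a<2c/(3(\gamma-1))$ we have $\mathcal M_i(0)=ga-\chi a^2/2$ and $E_0=a^2$, and (3.23) holds. For $\gamma=7/5$ this allows all Mach numbers below $5/3$.

For weak pulses the boundedness hypothesis can be verified. We use the following existence theorem of Kawashima, Nikkuni and Nishibata [9, 10]. Let $\mu=\kappa=0$ and $\varepsilon=1$. There is an integer $k\ge2$ such that every datum that is sufficiently close to the rest state in $H^k$ generates a global classical solution, with $\sup_t\|U(t)\|_{H^k}\le C\|U(0)\|_{H^k}$.

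**Corollary 3.10 (Weak pulses at large Reynolds number).** Let $\mu=\kappa=0$ and $\phi\in C_0^\infty((-1,1);\mathbb R^3)$. There is $a_*>0$ such that, for $0<a\le a_*\sqrt\varepsilon$, the datum $U(\cdot,0)=a\phi$ generates a global classical solution of (1.1). This solution satisfies (3.16) and (3.17). For $i=1,3$ and all $t\ge0$,
$$
\begin{aligned}
\mathcal M_i(t)&=\big(a\mathcal M[\phi_i]-\varepsilon\nu\ln(1+t)\big)_++O(\varepsilon|\ln\varepsilon|),\\
\ln^+\tau_i&=\frac{a\mathcal M[\phi_i]}{\varepsilon\nu}+O(|\ln\varepsilon|).
\end{aligned}
$$
All constants are independent of $a$ and $\varepsilon$.

*Proof.* The rescaled datum $a\phi(\varepsilon x)$ has $H^k$-norm at most $a\varepsilon^{-1/2}\|\phi\|_{H^k}$. For small $a_*$ the solution therefore exists and stays in a fixed set $\Omega$. Since $E_0\lesssim\varepsilon$, Theorem 3.7 and Corollary 3.9 give the claims. ∎

For $a=a_*\sqrt\varepsilon$ the Reynolds number $a/\varepsilon$ tends to infinity. If $\mathcal M[\phi_i]>0$, the corollary then identifies the exact exponential order of the lifetime.

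## 4 Conclusions

Bounded solutions of the full equations of a radiating gas follow the Burgers scenario, at arbitrary amplitude and in the presence of shocks. Diffusive $N$-waves form within a polynomial time. Under (3.23) they persist for an exponential time, while their lobes decay at the rate given by the classical diffusivity (3.5).

Three questions remain. The exponents in Theorem 3.7 are far from optimal, and we have not obtained convergence in $L^1$ on the whole line. For a fixed large datum we bound $\varepsilon\ln\tau_i$ but do not prove that it converges, which appears to require control of the inviscid limit. Finally, $\varepsilon$-uniform bounds for solutions with such data would make all our statements unconditional.

## A Appendix

*Proof of Lemma 3.1.* Recall that $\varepsilon=1$ in the rescaled variables.

**Step 1:** (Entropy production and tails)
Define the radiative temperature $\Theta$ by letting $\Theta^4$ be the bounded solution of
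$$
-\big((\Theta^4)_x/v\big)_x+v\Theta^4=v\theta^4.
$$
In the variable $\int v\,dx$, this solution is the convolution of $\theta^4$ with $\mathcal K$. Thus $\Theta$ is Lipschitz in $x$ and obeys the same upper and lower bounds as $\theta$. We have
$$
q=-\sigma(\Theta^4)_x/v,\qquad q_x=\sigma v(\theta^4-\Theta^4).
$$
Put
$$
j^2=\mu u_x^2+\kappa\theta_x^2+\sigma\big(\Theta_x^2+(\theta-\Theta)^2\big),\qquad J=\frac q\Theta-\frac{\kappa\theta_x}{v\theta}.
$$
Then $|J|\lesssim j$. Since
$$
\Big(\frac q\Theta\Big)_x-\frac{q_x}\theta=-\frac{q\Theta_x}{\Theta^2}+q_x\frac{\theta-\Theta}{\theta\Theta},
$$
inequality (3.6) says that
$$
s_t+J_x=\Sigma \tag{A.1}
$$
for a measure $\Sigma\ge c_0j^2$, with some $c_0>0$. Subtracting (A.1) from the equation for $U_2$ gives
$$
\eta_t+\big(f_2+O(|U|j+j^2)\big)_x=-\Sigma. \tag{A.2}
$$

Testing (A.1) with squares of cut-off functions shows that $\Sigma$ has uniformly bounded mass on unit squares. Exponentially decaying weights are therefore admissible in (A.2).

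Fix $\alpha\in(0,\frac12]$ small and $C_1$ large. For such a weight $\psi>0$ with $|\psi_x|\le\alpha\psi$ and $\psi_t+C_1|\psi_x|\le0$, we obtain
$$
\int\psi\eta(U)(x,t)\,dx+\frac12\iint\psi\,d\Sigma\le\int\psi\eta(U)(x,0)\,dx.
$$
Take $\psi=\min\{\psi_0,e^{-\alpha(|x|+C_1t-L)}\}$ and let $L\to\infty$.

The choice $\psi_0=1$ shows that $\int\eta(U)\,dx$ and the total mass of $\Sigma$ are finite. We may then integrate (A.2) over $\mathbb R$. The function $E(t)=E_0-\Sigma(\mathbb R\times[0,t])$ equals $\int\eta(U(t))\,dx$ for almost every $t$. By weak lower semicontinuity it is an upper bound for every $t$. Moreover,
$$
\int_t^\infty\|j\|_2^2\,dt'\lesssim\Sigma(\mathbb R\times(t,\infty))\le E(t). \tag{A.3}
$$

The choices $\psi_0=e^{\alpha(\pm x-R-C_1t)}$ give, with $\psi_1=e^{\alpha(|x|-R-C_1t)}$,
$$
\sup_t\int\psi_1|U|^2dx+\iint\psi_1j^2\,dx\,dt\lesssim R. \tag{A.4}
$$

**Step 2:** (Dissipation of $v$ and $u$)
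Define the nonnegative symmetric form
$$
[a,b]=\frac12\iint\mathcal K(x-y)(a(x)-a(y))(b(x)-b(y))\,dx\,dy.
$$
On $L^2$ it equals $\int a(b-\mathcal K*b)\,dx$. We have $[a,a]\le\min\{\|a\|_2^2,\|a_x\|_2^2\}$. Since $\kappa+\sigma>0$, it follows that $[\theta,\theta]\lesssim\|j\|_2^2$.

Let $\varphi=-\mathcal K'*u$ and $\tilde p=p-1-\mu u_x/v$. The function $\varphi$ is bounded and continuous, and
$$
\varphi_x=u-\mathcal K*u,\qquad\varphi_t=\mathcal K*\tilde p-\tilde p,\qquad\|\varphi\|_{H^1}^2=[u,u].
$$
After mollification we may use $\varphi$ as a test function in (A.1) and in $v_t=u_x$. This gives, in distributions in time,
$$
\begin{aligned}
-[s,\tilde p]&=\frac d{dt}\int s\varphi\,dx-\int J\varphi_x\,dx-\int\varphi\,d\Sigma,\\
[u,u]&=-[v,\tilde p]-\frac d{dt}\int(v-1)\varphi\,dx.
\end{aligned}
$$
At fixed $\theta$, the entropy $s$ increases and the pressure $p$ decreases with $v$, at rates bounded away from zero. Hence $-[s,p]\ge c_0[v,v]-C[\theta,\theta]$, and therefore
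$$
-[s,\tilde p]\ge\tfrac{c_0}2[v,v]-C\|j\|_2^2.
$$
Integrate both identities over a time interval starting at $t$, and use (A.3). We get
$$
\int[v,v]\,dt'\lesssim E(t)+\int\|j\|_2[u,u]^{1/2}dt',\qquad\int[u,u]\,dt'\lesssim E(t)+\int[v,v]\,dt'.
$$
Young's inequality now yields $\int_t^\infty[U,U]\,dt'\lesssim E(t)$.

**Step 3:** (Averaging)
Define
$$
d_1(x)^2=\int\mathcal K(x-y)|U(y)-w(x)|^2dy=\mathcal K*|U|^2-|w|^2,\qquad d^2=d_1^2+\mathcal K*j^2.
$$
Then $d_1\lesssim1$ and $|w_x|\le d_1$. By Plancherel's theorem,
$$
\|U-w\|_2^2\le\|U\|_2^2-\|w\|_2^2=\|d_1\|_2^2\le2[U,U]. \tag{A.5}
$$
The mean minimizes the mean square deviation, and $\mathcal K(x'-y)\le e^{|x-x'|}\mathcal K(x-y)$. Hence $d(x')^2\le e^{|x-x'|}d(x)^2$, which gives $\|d\|_\infty^2\le D$. Together with Steps 1 and 2, this proves (i).

By Taylor's formula, $\mathcal K*F(U)=F(w)+O(d_1^2)$ for every smooth function $F$ on $\Omega$. By the Cauchy–Schwarz inequality, $\mathcal K*(|U|j)\le(|w|+d_1)d$. Convolving (A.2) with $\mathcal K$ therefore gives (iii).

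To prove (ii), write the conservation laws as
$$
U_t+f(U)_x=\big(\mathcal G_x+O(|U|j)\big)_x.
$$
Here $\mathcal G$ is the image of $(0,\ \mu u,\ \kappa(\theta-1)+\sigma(\Theta^4-1))$ under the linear part of the change of variables $(v,u,e+u^2/2)\mapsto U$. We have $|\mathcal G_x|\lesssim j$ and $\mathcal G=\mathcal B(U)+O(j)$, where the smooth function $\mathcal B$ is obtained by replacing $\Theta$ with $\theta$.

Put $B=\mathcal B'(0)$ and $h=\mathcal K*\mathcal G-\mathcal B(w)$. Then $|h|+|h_x|\lesssim d$ and $|(\mathcal B(w)-Bw)_x|\lesssim|w|d$. Convolution with $\mathcal K$ gives (3.7), with $|r|\lesssim(|w|+d_1)d$. The relations
$$
u=\frac{U_1+U_3}{2g},\qquad\hat p=\frac{c(U_3-U_1)}{2g},\qquad\theta-1=\frac{\gamma-1}\gamma(\hat p+U_2)+O(|U|^2)
$$
show that $B_{ii}=\nu_i$.

Finally, $\mathcal K*\psi_1\lesssim\psi_1$. So (A.4) implies
$$
\int\psi_1|w|^2dx\lesssim R,\qquad\int_0^{2T}\!\!\int\psi_1d^2\,dx\,dt\lesssim RT.
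$$
For $t\ge R$ and $C_*=C_1+2$, we have $\int_{|x|>C_*t}\psi_1^{-1}dx\lesssim e^{-\alpha t}$. The Cauchy–Schwarz inequality, applied separately on $|x|>C_*t$ and on $|x|\le C_*t$, gives the estimates in (iv). By (A.4), $U$ and its fluxes are integrable on every finite time strip, so the masses are conserved. ∎

## References

[1] M. Beck, C. E. Wayne. Using global invariant manifolds to understand metastability in the Burgers equation with small viscosity. *SIAM J. Appl. Dyn. Syst.* 8 (2009).

[2] J. Cheng, N. Eun. Long-time behavior towards generic Riemann solutions for radiative Euler equations. arXiv:2610.41106.

[3] P. Constantin, W. E, E. S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. *Comm. Math. Phys.* 165 (1994).

[4] R. J. DiPerna. Decay and asymptotic behavior of solutions to nonlinear hyperbolic systems of conservation laws. *Indiana Univ. Math. J.* 24 (1975).

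[5] J. Glimm. Solutions in the large for nonlinear hyperbolic systems of equations. *Comm. Pure Appl. Math.* 18 (1965).

[6] K. Hamer. Nonlinear effects on the propagation of sound waves in a radiating gas. *Quart. J. Mech. Appl. Math.* 24 (1971).

[7] T. Iguchi, S. Kawashima. On space-time decay properties of solutions to hyperbolic-elliptic coupled systems. *Hiroshima Math. J.* 32 (2002).

[8] M.-J. Kang, A. Vasseur. Criteria on contractions for entropic discontinuities of systems of conservation laws. *Arch. Ration. Mech. Anal.* 222 (2016).

[9] S. Kawashima, Y. Nikkuni, S. Nishibata. The initial value problem for hyperbolic-elliptic coupled systems and applications to radiation hydrodynamics. In *Analysis of Systems of Conservation Laws*, Chapman & Hall/CRC, 1999.

[10] S. Kawashima, Y. Nikkuni, S. Nishibata. Large-time behavior of solutions to hyperbolic-elliptic coupled systems. *Arch. Ration. Mech. Anal.* 170 (2003).

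[11] Y. J. Kim, A. E. Tzavaras. Diffusive N-waves and metastability in the Burgers equation. *SIAM J. Math. Anal.* 33 (2001).

[12] Y. Shizuta, S. Kawashima. Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation. *Hokkaido Math. J.* 14 (1985).

[13] J. Nash. Continuity of solutions of parabolic and elliptic equations. *Amer. J. Math.* 80 (1958).

[14] N. Leger, A. Vasseur. Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations. *Arch. Ration. Mech. Anal.* 201 (2011).

[15] J. Li, Z. Liang. Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier–Stokes system in unbounded domains with large data. *Arch. Ration. Mech. Anal.* 220 (2016).

[16] J. Li, Z. Liu. Stability and optimal decay of viscous contact waves under large perturbations. arXiv:2611.11528.

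[17] M. J. Lighthill. Viscosity effects in sound waves of finite amplitude. In *Surveys in Mechanics*, Cambridge University Press, 1956.

[18] T.-P. Liu. Linear and nonlinear large-time behavior of solutions of general systems of hyperbolic conservation laws. *Comm. Pure Appl. Math.* 30 (1977).

[19] T.-P. Liu, Y. Zeng. Large time behavior of solutions for general quasilinear hyperbolic-parabolic systems of conservation laws. *Mem. Amer. Math. Soc.* 125 (1997).

[20] A. Majda, R. Rosales. Resonantly interacting weakly nonlinear hyperbolic waves I. *Stud. Appl. Math.* 71 (1984).

[21] C. Rohde, A. Viorel. The metastability phenomenon for a radiative gas model. arXiv:2610.35387.

[22] T. C. Sideris. Formation of singularities in three-dimensional compressible fluids. *Comm. Math. Phys.* 101 (1985).

[23] W. G. Vincenti, C. H. Kruger. *Introduction to Physical Gas Dynamics*. Wiley, 1965.
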